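\documentclass[pra,aps,amsmath,amssymb,onecolumn,nofootinbib]{revtex4-2}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\Gp}{{\rm GHZ}_+}
\newcommand{\Gm}{{\rm GHZ}_-}
\newcommand{\Gpm}{{\rm GHZ}_\pm}
\newcommand{\LL}{{\cal L}}
\newcommand{\DD}{{\cal D}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Dissipative preparation of steady $N$-atom Greenberger-Horne-Zeilinger states\\ at a near-optimal rate with one Rydberg control atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao, Wu, Yi, and Long [arXiv:1709.08327] showed that a few constant fields can stabilize a Greenberger-Horne-Zeilinger (GHZ) state of three Rydberg atoms, but their construction does not scale. We give a time-independent scheme for any number $N$ of atoms. It uses two-body couplings of strength $J$ to one control atom, single-atom decay, and one probe tone. From the master equation of the model, with no adiabatic elimination, we prove that the steady state is unique and that infidelity $\epsilon$ is compatible with a relaxation time $O[(\epsilon^{-1/2}+\ln N)/J]$. The resulting preparation time is shorter, by a factor of order at least $N^{3/2}$, than the bound of Reiter, Reeb, and S{\o}rensen, whose scheme uses about $3N$ tones. We also prove that every few-body scheme of strength $O(J)$ per atom needs a time of order $\epsilon^{-1/2}/J$, so our relaxation time is optimal up to the additive logarithm. Under weak dephasing at rate $\gamma_\phi$ per atom the scheme attains the infidelity $O[(N\gamma_\phi/J)^{2/3}]$, which is optimal as well.
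\end{abstract}

\maketitle

\section{Introduction}

A single atom in a Rydberg level can switch the dynamics of many surrounding atoms \cite{Saffman,Muller}. Dual-species arrays now allow control and target atoms to be driven separately, and GHZ states have been grown in them by unitary pulses \cite{Anand,White}. Such protocols need a known initial state and accurate timing. Reservoir engineering removes both requirements, because the desired state becomes the attractor of an open system \cite{Kraus,Verstraete}.

The states $\ket{\Gpm}=(\ket{0}^{\otimes N}\pm\ket{1}^{\otimes N})/\sqrt2$ are hard targets for this method, since no few-body operator distinguishes them. Ticozzi and Viola proved that fixed few-body dynamics cannot make one of them the unique steady state at large $N$ \cite{Ticozzi}, and ancillas do not lift the obstruction \cite{Martin}. One must therefore accept an infidelity $\epsilon>0$ and ask what it costs. Reiter {\it et al.} combined a $Z$ pumping, which aligns the qubits, with a spectrally selective $X$ pumping, which removes the wrong phase \cite{Reiter}. With about $3N$ simultaneous tones and a coupling $g$ of each atom to two shared modes, they bounded the preparation time by
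\begin{equation}\label{reiter}
\tau=O\!\left(\frac{N^{3/2}\ln N}{g\sqrt\epsilon}\,\ln\frac1\epsilon\right).
\end{equation}
Shao {\it et al.} replaced the many tones by quantum Zeno dynamics and Rydberg pumping, at the price of fixing $N=3$ \cite{Shao}. Later neutral-atom proposals treat three atoms \cite{Li} or reach larger $N$ by repeated pulse sequences, with convergence demonstrated numerically for small systems \cite{Mu,Guo}. Stroboscopic driving of a central spin can stabilize a large cat state, but its parity is inherited from the initial state \cite{Franke}. Martin and Sarlette gave time-independent schemes for any $N$ in which engineered nearest-neighbor jumps reset all qubits at random times \cite{Martin}. These resets also destroy the correct state, so the relaxation time grows at least as $1/\epsilon$.

Here we obtain arbitrary $N$ with a fixed number of constant fields, and we replace Eq.~(\ref{reiter}) by
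\begin{equation}\label{main}
\tau=O\!\left(\frac{\epsilon^{-1/2}+\ln N}{J}\,\ln\frac1\epsilon\right),
\end{equation}
where $J$ is the coupling per atom and plays the role of $g$. We take the division into $Z$ and $X$ operations and the spectral selection of parity from Refs.~\cite{Reiter,Shao} (see also Ref.~\cite{Leghtas} for two qubits), and the use of a synchronized reset from Ref.~\cite{Martin}. Two ingredients are new. First, the reset is triggered by a control atom that scatters a photon when the state is wrong. Second, one tone suffices for the parity check. It is resonant with only a fraction $\sim N^{-1/2}$ of $\ket{\Gm}$, but we show that its amplitude can be raised by $N^{1/4}$ to compensate, with no $N$-dependent loss of fidelity. We describe the model and the two pumping processes, derive Eq.~(\ref{main}), and then prove the matching limits on speed and on noise tolerance.

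\section{Physical system}

The $N\ge2$ atoms consist of a control $c$ and $n=N-1$ targets, and all of them belong to the GHZ state. Each target has ground states $\ket0,\ket1$ and a short-lived level $\ket e$. The control has ground states $\ket0,\ket1$, three Rydberg levels $\ket{r_0},\ket{r_1},\ket r$, and a shelving level $\ket s$. Let $\ket\pm=(\ket0\pm\ket1)/\sqrt2$, and let $n_0,n_1,n_-,n_e$ count the targets in the indicated states. With $\DD[L]\rho=L\rho L^\dag-\{L^\dag L,\rho\}/2$ and $\hbar=1$, the master equation is
\begin{equation}\label{me}
\dot\rho=\LL\rho=-i[H,\rho]+\gamma\!\!\sum_{a=r_0,r_1,r}\!\!\DD[\ket s_c\bra a]\rho+\gamma\DD[\ket0_c\bra s]\rho+2J\sum_{j=1}^n\DD[\ket0_j\bra e]\rho ,
\end{equation}
where $H=H_Z+H_S+H_X$ and
\begin{align}
H_Z&=J\big(\ket{r_0}_c\bra0\,n_1+\ket{r_1}_c\bra1\,n_0\big)+{\rm H.c.},\\
H_S&=J\ket s_c\bra s\sum_{j=1}^n\big(\ket e_j\bra1+{\rm H.c.}\big),\\
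H_X&=J\ket r_c\bra r\,(n_--m)+\Omega\big(\ket r_c\bra b+{\rm H.c.}\big).
\end{align}
Every Hamiltonian term acts on at most two atoms, and every jump acts on one. The probe has detuning $-Jm$ and Rabi frequency $\Omega$, and it addresses the control state $\ket b$. We choose
\begin{equation}\label{par}
m=\lfloor n/2\rfloor,\qquad \ket b=\frac{\ket0-(-1)^m\ket1}{\sqrt2},\qquad \Omega=\frac{\gamma}{\sqrt{w_m}},\qquad w_k=2^{-n}\binom nk .
\end{equation}
This choice stabilizes $\ket{\Gp}$; the opposite relative sign in $\ket b$ gives $\ket{\Gm}$. Our only assumption on the rates is
\begin{equation}\label{cond}
0<\eta\equiv\frac\gamma J\le\frac1{20\ell},\qquad \ell=2+\ln(3N),
\end{equation}
which implies $\eta\le1/75$. We measure the fidelity by the population $F=\bra{\Gp}\rho\ket{\Gp}$. The convention of Ref.~\cite{Shao} corresponds to $\sqrt F$.

Three orthogonal projectors commute with $H$ and sum to the identity:
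\begin{itemize}
\item $P_s$: the control is in $\ket s$;
\item $P_e$: the control is not in $\ket s$, and $n_e\ge1$;
\item $P_0$: the control is not in $\ket s$, and $n_e=0$.
\end{itemize}
We also write $P_+=\ket{\Gp}\bra{\Gp}$, and $P_R$ for the projector onto the three Rydberg levels of the control. In the range ${\cal H}_0$ of $P_0$, the evolution between jumps is generated by
\begin{equation}
K=H-\frac{i\gamma}2P_R .
\end{equation}
A vector $u\in{\cal H}_0$ splits as $u_g+u_z+u_r$, according to whether the control is in $\{\ket0,\ket1\}$, in $\{\ket{r_0},\ket{r_1}\}$, or in $\ket r$. We call the first of these subspaces the ground space.

\section{$Z$ pumping by a triggered reset}

On the ground space, the number of targets that disagree with the control is
\begin{equation}
D=\ket0_c\bra0\,n_1+\ket1_c\bra1\,n_0 .
\end{equation}
Its kernel is spanned by $\ket{\Gpm}$. With the isometry $A=\ket{r_0}_c\bra0+\ket{r_1}_c\bra1$ we have $H_Z=J(AD+DA^\dag)$. Thus $H_Z$ annihilates both GHZ states, while any disagreement drives the control to a Rydberg level, from which it decays to $\ket s$.

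While the control is shelved, $H_S$ pumps all targets to $\ket0$ in parallel. Until a given target decays, its amplitudes obey $\dot c_1=-iJc_e$ and $\dot c_e=-iJc_1-Jc_e$. The quantity $Q=|c_1|^2+|c_e|^2+{\rm Im}(c_1^*c_e)$ then satisfies $\dot Q=-JQ$, and it lies between $1/2$ and $3/2$ times $|c_1|^2+|c_e|^2$. After a time $t$, the target is therefore outside $\ket0$ with probability at most $3e^{-Jt}$. By the union bound, the targets are in $\ket{\bf 0}=\ket0^{\otimes n}$ with probability at least $1-3ne^{-Jt}$, whatever their initial state.

Let ${\cal R}$ be the generator of this dynamics of the targets. The control returns to $\ket0$ at rate $\gamma$, so the probability of a complete reset is the expectation value of
\begin{equation}\label{O}
O=\gamma\int_0^\infty e^{-\gamma t}\,e^{t{\cal R}^\dag}\big(\ket{\bf 0}\bra{\bf 0}\big)\,dt,\qquad ({\cal R}^\dag-\gamma)O=-\gamma\ket{\bf 0}\bra{\bf 0}.
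\end{equation}
Keeping only the times $t\ge t_0=\ln(3n)/J$ gives
\begin{equation}\label{reset}
1\ge O\ge\frac{e^{-\gamma t_0}}{1+\eta}\ge1-\eta\,[1+\ln(3n)]\ge0.95 .
\end{equation}
A complete reset leaves the system in $\ket0^{\otimes N}$, which has fidelity $1/2$.

\section{Dissipative Rydberg pumping with one tone}

It remains to remove $\ket{\Gm}$. Put $B=\ket r_c\bra b$. Within ${\cal H}_0$, let $\Pi_k$ project onto the states with the control in $\ket r$ and $n_-=k$. These states have energy $E_k=J(k-m)$, and we denote the symmetric one by $\ket{r,k}$. Expanding the targets in the basis $\ket\pm$ gives the selection rule
\begin{equation}\label{sel}
B\ket{\Gm}=\sum_{k-m\ {\rm even}}\sqrt{w_k}\,\ket{r,k},\qquad
B\ket{\Gp}=\sum_{k-m\ {\rm odd}}\sqrt{w_k}\,\ket{r,k}.
\end{equation}
Hence $\ket{\Gm}$ is coupled resonantly to $\ket{r,m}$ with strength $\Omega\sqrt{w_m}=\gamma$. Every transition out of $\ket{\Gp}$ is detuned by at least $J$, and its strength is at most $\gamma$ because $w_k\le w_m$.

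The bare Rabi frequency $\Omega\sim\gamma N^{1/4}$ may exceed $J$, so we cannot treat the probe as a weak perturbation. Instead we use the following inequality, derived in Appendix~\ref{appA}. For every $k$ and every ground-space vector $u$, symmetric or not,
\begin{equation}\label{fc}
\Omega\|\Pi_kBu\|\le2\gamma\,\|(1+D)^{1/2}u\| .
\end{equation}
In words, a single line can be driven strongly only from states with many disagreements, and on those states $H_Z$ is stronger still.

We first construct the dressed version of $\ket{\Gp}$. Define
\begin{equation}
\phi_r=-\Omega\sum_{k-m\ {\rm odd}}\frac{\sqrt{w_k}}{E_k}\ket{r,k},\qquad \lambda=-\Omega^2\sum_{k-m\ {\rm odd}}\frac{w_k}{E_k}.
\end{equation}
By Eq.~(\ref{sel}), $\Omega B^\dag\phi_r=\lambda\ket{\Gp}+\xi$, where $\xi$ is orthogonal to both GHZ states. We may therefore set $\phi_z=-A(JD)^{-1}\xi$, so that $H_Z\phi_z=-\xi$. With $\phi_R=\phi_r+\phi_z$, the vector $\phi=\ket{\Gp}+\phi_R$ obeys $H\phi=\lambda\ket{\Gp}$ exactly, and so
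\begin{equation}\label{dressed}
K^\dag\phi=\lambda\phi+(i\gamma/2-\lambda)\phi_R .
\end{equation}
The sums over odd $k-m$ satisfy $\sum|k-m|^{-2}\le\pi^2/4$ and $\sum|k-m|^{-1}\le2+\ln n\le\ell$. It follows that $\|\phi_r\|\le\pi\eta/2$, $\sum_k\|\Pi_k\phi_r\|\le\eta\ell$, and $|\lambda|\le\gamma\eta\ell$. The adjoint of Eq.~(\ref{fc}), together with $D^{-1}\le\sqrt2(1+D)^{-1/2}$ for $D\ge1$, gives $\|\phi_z\|\le2\sqrt2\,\eta\sum_k\|\Pi_k\phi_r\|\le\sqrt2\,\eta/10$. Altogether,
\begin{equation}\label{small}
\|\phi_R\|^2\le2.5\,\eta^2,\qquad|\lambda|\le\gamma/20 .
\end{equation}

All other states are short lived. In Appendix~\ref{appB} we prove that the mean time spent outside $\ket{\Gp}$ before the next jump is at most $9/\gamma$, for every initial state in ${\cal H}_0$ and every $N$:
\begin{equation}\label{life}
Y\equiv\int_0^\infty e^{iK^\dag t}(P_0-P_+)e^{-iKt}\,dt\le\frac9\gamma P_0 .
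\end{equation}

\section{Steady state and preparation time}

These estimates combine into our main result.

\begin{theorem}\label{th1}
Let $N\ge2$ and assume Eq.~(\ref{cond}). Every density matrix $\rho$ satisfies
\begin{equation}\label{static}
1-F(\rho)\le120\,\eta^2+75\,\delta,\qquad \delta=\frac{\|\LL\rho\|_1}{2\gamma}.
\end{equation}
Equation~(\ref{me}) has a unique steady state $\rho_\infty$, and for every initial state
\begin{equation}\label{conv}
1-F(\rho_\infty)\le120\,\eta^2,\qquad \tfrac12\|\rho(t)-\rho_\infty\|_1\le2^{-\lfloor\gamma t/2000\rfloor}.
\end{equation}
\end{theorem}

To prove Eq.~(\ref{static}), write $\av V={\rm Tr}(V\rho)$, $p=\av{P_R}$, and $p_{\bf 0}=\av{P_s\otimes\ket{\bf 0}\bra{\bf 0}}$. Since $\LL\rho$ is Hermitian and traceless, every $V\ge0$ obeys
\begin{equation}\label{test}
|\av{\LL^\dag V}|\le\|V\|\gamma\delta .
\end{equation}
If $V$ is supported in ${\cal H}_0$, then $\LL^\dag V=i(K^\dag V-VK)+\sum_LL^\dag VL$. Here $L$ runs over the jump operators, rates included, and each term of the sum is positive. We apply Eq.~(\ref{test}) to five operators.

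(i) For $V=P_s$ we have $\LL^\dag V=\gamma(P_R-P_s)$, so $\av{P_s}\le p+\delta$.

(ii) Take $V=(1-P_s)f(n_e)$, where $f(x)=\sum_{i=1}^x1/i\le\ell$. This operator commutes with $H$. The decay of the targets contributes $-2JP_e$ to $\LL^\dag V$, and the jumps of the control contribute at most $\gamma\ell P_s$. Thus $\av{P_e}\le\frac12\eta\ell(\av{P_s}+\delta)\le(p+2\delta)/40$.

(iii) Take $V=9P_0/\gamma-Y$, which lies between $0$ and $9/\gamma$ by Eq.~(\ref{life}). Since $i(K^\dag Y-YK)=-(P_0-P_+)$, we have $\LL^\dag V\ge P_0-P_+-9P_R$. Thus $\av{P_0-P_+}\le9p+9\delta$.

Adding these three bounds yields
\begin{equation}\label{Fp}
1-F\le10.025\,p+10.05\,\delta .
\end{equation}
The last two operators bound $p$. They express the fact that each Rydberg decay refills the dressed state with probability close to $1/2$, whereas that state leaks very slowly.

(iv) For $V=P_s\otimes O$, Eq.~(\ref{O}) gives $\LL^\dag V=\gamma P_R\otimes O-\gamma P_s\otimes\ket{\bf 0}\bra{\bf 0}$. By Eq.~(\ref{reset}), $p_{\bf 0}\ge0.95\,p-\delta$.

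(v) For $V=\ket\phi\bra\phi$, the jump $\ket0_c\bra s$ contributes $\gamma p_{\bf 0}/2$ to $\av{\LL^\dag V}$. By Eq.~(\ref{dressed}) and the Cauchy-Schwarz inequality,
\[
|\av{K^\dag V-VK}|\le2\,|i\gamma/2-\lambda|\,\|\phi\|\,\|\phi_R\|\sqrt p .
\]
Using Eq.~(\ref{small}) and $\|\phi\|^2\le1.0005$, we find $p_{\bf 0}\le3.18\,\eta\sqrt p+2.001\,\delta$.

Steps (iv) and (v) give $0.95\,p\le3.18\,\eta\sqrt p+3.001\,\delta$. Since $3.18\,\eta\sqrt p\le0.475\,p+5.33\,\eta^2$, we obtain $p\le11.3\,\eta^2+6.4\,\delta$. Substitution into Eq.~(\ref{Fp}) proves Eq.~(\ref{static}).

To prove Eq.~(\ref{conv}), average any solution over $0\le t\le T$, with $T=2000/\gamma$. The average $\bar\rho$ satisfies $\LL\bar\rho=[\rho(T)-\rho(0)]/T$, so it has $\delta\le1/2000$. The time-averaged infidelity is therefore at most $120/75^2+75/2000<1/16$. Because $\frac12\|\rho-P_+\|_1\le\sqrt{1-F}$, the time-averaged trace distance to $P_+$ is below $1/4$, and that between any two solutions is below $1/2$. The trace distance between two solutions never increases, so it is below $1/2$ at time $T$. Every traceless Hermitian operator is a multiple of the difference of two orthogonal states, and hence $e^{T\LL}$ at least halves its trace norm. A steady state exists in finite dimension, and this contraction gives its uniqueness and the stated convergence. Its fidelity follows from Eq.~(\ref{static}) with $\delta=0$, which completes the proof.

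For a prescribed error $\epsilon\le1/2$, choose $\eta=\min\{\sqrt{\epsilon/240},1/(20\ell)\}$. The relaxation time is then
\begin{equation}\label{relax}
T=\frac{2000}\gamma=O\!\left(\frac{\epsilon^{-1/2}+\ln N}{J}\right),
\end{equation}
and $F(t)\ge1-\epsilon$ for all $t\ge T\lceil\log_2(2/\epsilon)\rceil$. This is Eq.~(\ref{main}). If the probe must also obey $\Omega\le J$, it suffices to impose $\eta\le(4N)^{-1/4}$ in addition, which replaces $\ln N$ by $N^{1/4}$.

Equation~(\ref{static}) also controls imperfections. Add to $\LL$ any Lindblad generator ${\cal N}$ such that $\frac12\|{\cal N}\rho\|_1\le\Lambda$ for all states $\rho$. Every steady state of $\LL+{\cal N}$ has $\delta\le\Lambda/\gamma$, and therefore
\begin{equation}\label{noise}
1-F\le120\frac{\gamma^2}{J^2}+75\frac\Lambda\gamma .
\end{equation}
For $0<\Lambda\le J/(20\ell)^3$ we may take $\gamma=(\Lambda J^2)^{1/3}$, which gives
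\begin{equation}\label{twothirds}
1-F\le195\,(\Lambda/J)^{2/3}.
\end{equation}
By comparison, an intrinsic error linear in the relaxation rate, as with random resets, leads to the exponent $1/2$.

\section{Optimality}

We now show that no few-body scheme scales substantially better. Consider $N$ atoms with any finite number of levels, together with any finite-dimensional ancilla system. Let the generator $\LL_t$ be built from Hamiltonian terms $h_a(t)$ and jump operators $L_a(t)$, each acting on at most $q\le N/4$ atoms and arbitrarily on the ancillas. We say that it has strength $\bar J$ per atom if, at all times,
\begin{equation}
\sum_a\|h_a\|+\sum_a\|L_a\|^2\le N\bar J .
\end{equation}
Terms that act only on the ancillas are omitted from these sums. The fidelity $F$ refers to the reduced state of the atoms. For $N\ge8$, Eq.~(\ref{me}) belongs to this class with $q=2$ and $\bar J=6J$.

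\begin{theorem}\label{th2}
Let $C=3\pi q(q+1)$.

(a) Suppose that some solution has $1-F\le\epsilon$ throughout $0\le t\le T$. Then there is an initial state for which $F(T)\le\epsilon+C\bar J\sqrt\epsilon\,T$.

(b) Suppose that the generator is time independent, and add the dephasing $\gamma_\phi\sum_{j=1}^N\DD[Z_j]$, where $Z_j=1-2\ket1_j\bra1$. Then every steady state obeys
\begin{equation}\label{floor}
1-F\ge\min\left\{\frac1{28},\left(\frac{N\gamma_\phi}{28\,C\bar J}\right)^{2/3}\right\}.
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{appC}. By part (a), a scheme with steady infidelity $\epsilon$ needs a time of at least $(1/2-\epsilon)/(C\bar J\sqrt\epsilon)$ to bring every initial state to $F\ge1/2$. Ours does so by the time $4000/\gamma$. Equation~(\ref{relax}) is thus optimal up to a constant factor when $\epsilon\le1/\ln^2N$, and up to the additive logarithm otherwise. The dephasing in part (b) has $\Lambda=N\gamma_\phi$, so Eq.~(\ref{floor}) matches Eq.~(\ref{twothirds}) in its dependence on both $N$ and $\gamma_\phi/J$.

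Part (a) is a quantitative form of the obstruction of Refs.~\cite{Ticozzi,Martin}, which it reproduces at $\epsilon=0$ for $q\le N/4$. The same square root appears in the bottleneck theorem of Rakovszky {\it et al.} \cite{Rakovszky}. To obtain the strength per atom, rather than the total strength, we use a gradual phase twist in the manner of Lieb, Schultz, and Mattis \cite{LSM}. A different trade-off, between relaxation time and bipartite entanglement, was found in Ref.~\cite{Pocklington}.

\section{Experimental feasibility}

The interactions in $H$ are a sum of a fixed number of terms of the form $\pm J\ket v_c\bra v\sum_j\ket{v'}_j\bra{v'}$. For example, $\ket{r_0}\bra0+{\rm H.c.}$ is the difference of the projectors onto $(\ket0\pm\ket{r_0})/\sqrt2$. Conditional shifts of this form are what Rydberg dressing produces \cite{Jau}, and using a second species for the control can suppress the target-target interaction relative to the control-target one \cite{Anand}. The term $H_S$ is a target transition switched by the control, as in Ref.~\cite{Muller}. The rate $\gamma$ can be set by coupling the long-lived levels weakly to decaying ones \cite{Reiter}. No target has to be addressed individually, and the number of fields does not depend on $N$.

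The required ratio of rates is almost independent of size. For $\gamma=J/200$, Eq.~(\ref{cond}) holds for all $N\le990$. Theorem~\ref{th1} then guarantees $F(\rho_\infty)\ge99.7\%$ in the ideal model, with $\Omega<0.04J$.

The theorems concern Eq.~(\ref{me}). Obtaining that equation from a specific atomic level scheme involves perturbative steps that we have not analyzed, and the attainable $J$ may decrease with $N$ because every target must couple equally to the control. Residual errors within the given levels are covered by Eq.~(\ref{noise}): a Hamiltonian error $\Delta H$ adds at most $\|\Delta H\|$ to $\Lambda$, and an extra jump operator $L$ adds at most $\|L\|^2$. Our constants are not optimized, and the resulting guarantee requires a very small $\Lambda/J$. We have performed no simulations, and we do not claim to exceed the three-atom fidelities that Ref.~\cite{Shao} reports for existing cavity parameters.

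\section{Summary}

One control atom, probed by one tone, can stabilize a GHZ state of any number of atoms through two-body couplings and single-atom decay. The steady state is unique, and it is approached on the time scale $(\epsilon^{-1/2}+\ln N)/J$. Among few-body schemes of the same strength per atom, this is the shortest possible scale apart from the logarithm, and the error under weak dephasing has the best possible scaling. It remains open whether the logarithm is necessary, and what the optimum is when only neighboring atoms interact.

\appendix

\section{DERIVATION OF THE BOUND ON THE PROBE COUPLING}\label{appA}

Equation~(\ref{fc}) is equivalent to $\Omega^2\|\Pi_kB(1+D)^{-1}B^\dag\Pi_k\|\le4\gamma^2$. On the targets, $B(1+D)^{-1}B^\dag$ acts as $\frac12[(1+n_1)^{-1}+(1+n_0)^{-1}]$. Exchanging $\ket0$ and $\ket1$ on all targets swaps $n_0$ and $n_1$, and it acts as the scalar $(-1)^k$ on the range of $\Pi_k$. The two terms therefore contribute equally, and
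\begin{equation}\label{A1}
\|\Pi_kB(1+D)^{-1}B^\dag\Pi_k\|=\|\Pi_k(1+n_1)^{-1}\Pi_k\|\le\int_0^1\|\Pi_k\zeta^{n_1}\Pi_k\|\,d\zeta .
\end{equation}
In the basis $\ket\pm$, the operator $\zeta^{n_1}$ is the stochastic matrix that flips each sign independently with probability $(1-\zeta)/2$. Its block $\Pi_k\zeta^{n_1}\Pi_k$ is symmetric and has nonnegative entries. Each row of the block sums to the probability that the flips leave $k$ unchanged, so this probability is the norm of the block. Writing it as a Fourier integral,
\begin{align}
\|\Pi_k\zeta^{n_1}\Pi_k\|&=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\Big(\frac{1+\zeta}2+\frac{1-\zeta}2e^{-i\theta}\Big)^{k}\Big(\frac{1+\zeta}2+\frac{1-\zeta}2e^{i\theta}\Big)^{n-k}\nonumber\\
&\le\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\Big[1-(1-\zeta^2)\sin^2\frac\theta2\Big]^{n/2}\le\sqrt{\frac{\pi}{2n(1-\zeta^2)}} .
\end{align}
The last step uses $|\sin(\theta/2)|\ge|\theta|/\pi$, $1-x\le e^{-x}$, and a Gaussian integral. The right side of Eq.~(\ref{A1}) is thus at most $(\pi/2)^{3/2}/\sqrt n<2/\sqrt n$. With $a=\lceil n/2\rceil$, the standard bound on the central binomial coefficient gives $w_m=4^{-a}\binom{2a}a\ge1/(2\sqrt a)\ge1/(2\sqrt n)$. Hence $\Omega^2\le2\sqrt n\,\gamma^2$, and Eq.~(\ref{fc}) follows.

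\section{DERIVATION OF THE LIFETIME BOUND}\label{appB}

We work in ${\cal H}_0$. Let $W$ project onto the ground states orthogonal to $\ket{\Gp}$, so that $P_0-P_+=W+P_R$.

The operator $K$ has no real eigenvalue. Indeed, an eigenvector $u$ with a real eigenvalue has $P_Ru=0$, and hence $Du=0$ and $Bu=0$. The two vectors in Eq.~(\ref{sel}) are nonzero and orthogonal, so $u=0$. We claim that
\begin{equation}\label{res}
\|W(K-E)^{-1}W\|\le4/\gamma\qquad\text{for all real }E .
\end{equation}
Let $(K-E)u=v$, where $Wv=v$ and $\|v\|=1$. Put $z=E+i\gamma/2$, $x=\|P_Ru\|$, and $y=\|Wu\|$. We must show that $y\le4/\gamma$. The components of the equation are
\begin{align}
JADu_g&=zu_z,\label{B1}\\
\Omega\Pi_kBu_g&=(z-E_k)\Pi_ku_r,\label{B2}\\
JDA^\dag u_z+\Omega B^\dag u_r-Eu_g&=v.\label{B3}
\end{align}
The imaginary part of $\bra u(K-E)\ket u=\av{u|v}$ and Eq.~(\ref{B1}) give, respectively,
\begin{equation}\label{B4}
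x^2\le2y/\gamma,\qquad\|Du_g\|\le|z|x/J .
\end{equation}

{\it Case $|E|\le\gamma$.} Here $|z|\le1.12\gamma$, so $\|Du_g\|\le0.015x$. Write $u_g=u_+\ket{\Gp}+u_-\ket{\Gm}+u'$ with $u'$ in the range of $D$. Then $\|u'\|\le\|Du_g\|$ and $\|(1+D)^{1/2}u'\|\le\sqrt2\|Du_g\|$. The component of Eq.~(\ref{B2}) along $\ket{r,m}$ reads
\begin{equation}
\gamma u_-+\Omega\bra{r,m}B\ket{u'}=z\av{r,m|u}.
\end{equation}
By Eq.~(\ref{fc}), $|u_-|\le1.12x+2\sqrt2\,(0.015x)\le1.17x$. Therefore $y^2=|u_-|^2+\|u'\|^2\le2x^2\le4y/\gamma$.

{\it Case $|E|>\gamma$.} Here $|z|\le1.12|E|$. Take the inner product of Eq.~(\ref{B3}) with $u_g$, insert Eqs.~(\ref{B1}) and (\ref{B2}), and keep the real part. After division by $E$, this gives
\begin{equation}\label{B5}
\|u_g\|^2=x^2+\sum_k\Big(-\frac{E_k}E\Big)\|\Pi_ku_r\|^2-\frac{{\rm Re}\av{u|v}}E .
\end{equation}
Only the levels with $E_kE<0$ contribute positively to the sum, and for them $|z-E_k|\ge|E_k|$. Equations~(\ref{B2}) and (\ref{fc}) then give $\|\Pi_ku_r\|\le2\gamma\|(1+D)^{1/2}u_g\|/|E_k|$. The sum of $1/|E_k|$ over these levels is at most $\ell/J$. By Eqs.~(\ref{cond}) and (\ref{B4}), the sum in Eq.~(\ref{B5}) is therefore at most
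\begin{equation}
\frac{4\gamma^2\ell}{J|E|}\big(\|u_g\|^2+\|u_g\|\,\|Du_g\|\big)\le0.2\,\|u_g\|^2+0.003\,x\|u_g\| .
\end{equation}
Using $2x\|u_g\|\le x^2+\|u_g\|^2$, we get $0.79\|u_g\|^2\le1.01x^2+y/\gamma\le3.02\,y/\gamma$. Since $y\le\|u_g\|$, again $y\le4/\gamma$. This proves Eq.~(\ref{res}).

We pass to the time domain by a version of Kato's smoothing argument \cite{Kato}. Let $K_1=K-i\gamma W/4$. An eigenvector of $K_1$ with a real eigenvalue would be annihilated by $W$, and so would be an eigenvector of $K$. The spectra of both operators thus lie in the open lower half plane. For a unit vector $\psi$, the total loss of norm gives
\begin{equation}\label{B6}
\int_0^\infty\|P_Re^{-iKt}\psi\|^2dt\le\frac1\gamma,\qquad\int_0^\infty\|We^{-iK_1t}\psi\|^2dt\le\frac2\gamma .
\end{equation}
The resolvent identity reads
\begin{equation}
W(K-E)^{-1}=\Big[1-\frac{i\gamma}4W(K-E)^{-1}W\Big]W(K_1-E)^{-1},
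\end{equation}
and the bracket has norm at most $2$ by Eq.~(\ref{res}). Plancherel's theorem states that $\int_0^\infty\|We^{-iKt}\psi\|^2dt=\int\|W(K-E)^{-1}\psi\|^2dE/2\pi$, and likewise for $K_1$. Hence $\int_0^\infty\|We^{-iKt}\psi\|^2dt\le8/\gamma$. Adding the first inequality of Eq.~(\ref{B6}) proves Eq.~(\ref{life}).

\section{DERIVATION OF THE LOWER BOUNDS}\label{appC}

Let $N_1$ count how many of the $N$ atoms are in $\ket1$. Let $\vartheta(x)$ equal $0$ for $x\le q$, equal $\pi$ for $x\ge N-q$, and be linear in between. Its slope is at most $2\pi/N$. The unitary $U=e^{i\vartheta(N_1)}$ exchanges $\ket{\Gp}$ and $\ket{\Gm}$.

An operator $M$ that acts on at most $q$ atoms decomposes as $M=\sum_{\mu=-q}^qM_\mu$, where $M_\mu$ changes $N_1$ by $\mu$. Each $M_\mu$ is a Fourier coefficient of $e^{i\theta N_1}Me^{-i\theta N_1}$, so $\|M_\mu\|\le\|M\|$. With $M'=U^\dag MU$,
\begin{equation}
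M'-M=\sum_\mu M_\mu\big(e^{i\vartheta(N_1)-i\vartheta(N_1+\mu)}-1\big).
\end{equation}
This operator has norm at most $\alpha\|M\|$, where $\alpha=2\pi q(q+1)/N$. It also annihilates all states with $N_1=0$ or $N_1=N$, so $(M'-M)P_+=0$. For any state $\rho$ with $1-F\le\epsilon$, H\"older's inequality then gives
\begin{equation}
\|(M'-M)\rho\|_1\le\|(M'-M)(1-P_+)\rho^{1/2}\|_2\le\alpha\|M\|\sqrt\epsilon .
\end{equation}
Apply this to $M=h_a$, $L_a$, and $L_a^\dag L_a$. When the operators are primed, $[h_a,\rho]$ changes by at most $2\alpha\|h_a\|\sqrt\epsilon$ in trace norm, and $\DD[L_a]\rho$ changes by at most $3\alpha\|L_a\|^2\sqrt\epsilon$. Terms that act only on the ancillas do not change. Summing over $a$,
\begin{equation}\label{twist}
\tfrac12\big\|\LL_t(U\rho U^\dag)-U(\LL_t\rho)U^\dag\big\|_1\le C\bar J\sqrt\epsilon .
\end{equation}
Moreover, $F(U\rho U^\dag)$ is the population of $\ket{\Gm}$ in $\rho$, and so is at most $\epsilon$.

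{\it Part (a).} Let $\rho(t)$ be the given solution, and let $\sigma(t)$ be the solution that starts from $U\rho(0)U^\dag$. By Eq.~(\ref{twist}), $U\rho(t)U^\dag$ solves the master equation up to a source term of trace norm at most $2C\bar J\sqrt\epsilon$. The evolution contracts the trace norm, so Duhamel's formula gives $\frac12\|\sigma(T)-U\rho(T)U^\dag\|_1\le C\bar J\sqrt\epsilon\,T$. The claim follows.

{\it Part (b).} Denote the generator without dephasing by $\LL_0$. Put $\Lambda=N\gamma_\phi>0$ and ${\cal Z}\rho=N^{-1}\sum_jZ_j\rho Z_j$. A steady state $\rho$ satisfies $\LL_0\rho=\Lambda(\rho-{\cal Z}\rho)$, or equivalently
\begin{equation}\label{C1}
\rho=\Lambda\int_0^\infty e^{-\Lambda t}e^{t\LL_0}{\cal Z}\rho\,dt .
\end{equation}
Let $\epsilon=1-F(\rho)$. We may assume $\epsilon\le1/28$. Since $(Z_j-U)P_+=0$,
\[
\tfrac12\|{\cal Z}\rho-U\rho U^\dag\|_1\le\max_j\|(Z_j-U)\rho^{1/2}\|_2\le2\sqrt\epsilon .
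\]
Equation~(\ref{twist}) and $\frac12\|\LL_0\rho\|_1\le\Lambda$ give $\frac12\|\LL_0(U\rho U^\dag)\|_1\le\nu$, where $\nu=C\bar J\sqrt\epsilon+\Lambda$. Consequently
\begin{equation}
1-F(e^{t\LL_0}{\cal Z}\rho)\ge1-\epsilon-2\sqrt\epsilon-\nu t\ge\tfrac12-\nu t .
\end{equation}
Insert this into Eq.~(\ref{C1}) and keep the times $t\le1/(2\nu)$, for which $e^{-\Lambda t}\ge e^{-1/2}$. The result is $\epsilon\ge e^{-1/2}\Lambda/(8\nu)\ge\Lambda/(14\nu)$. Hence $\Lambda\le14\epsilon\nu\le14C\bar J\epsilon^{3/2}+\Lambda/2$, which is Eq.~(\ref{floor}).

\end{document}
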